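\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eol}{\textsc{EndOfLine}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{oq}{Open Question}
\newtheorem*{mtheo*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Communication complexity of Nash equilibrium in potential games:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the communication lower bounds of Babichenko and Rubinstein for finding a (possibly mixed) Nash equilibrium in a potential game. A single game, played on a two-dimensional grid, covers both the two-player case and the binary-action case. The only result we assume is the lower bound for set disjointness. We obtain $\Omega(N^{1/4})$ for two-player $N\times N$ games and $\Omega(2^{n/8})$ for $n$-player two-action games. The latter improves their bound of $2^{\Omega(\sqrt n)}$ and is optimal up to the constant in the exponent.
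\end{abstract}

\section{Introduction}

In a potential game~\cite{MS}, one function records the gain from every unilateral deviation. Its maximizer is a pure Nash equilibrium, and any sequence of improving moves eventually stops. A player who knows only her own utility, however, does not know this function. How much must the players communicate in order to reach an equilibrium?

Babichenko, Dobzinski, and Nisan~\cite{BDN} proved that finding a \emph{pure} equilibrium is hard. Their result left open whether some \emph{mixed} equilibrium is easy to find. Babichenko and Rubinstein~\cite{BR20} ruled this out, with lower bounds of $N^{\Omega(1)}$ for two players with $N$ actions each, and $2^{\Omega(\sqrt n)}$ for $n$ players with two actions each. In this paper we give a simpler proof of their theorem, which also yields a stronger bound.

\begin{mtheo*}[Informal, see Theorems~\ref{theo:2p} and~\ref{theo:np}]\hfill
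\begin{description}
\item[Two-player games] A randomized protocol that finds a Nash equilibrium, pure or mixed, in $N\times N$ potential games must exchange $\Omega(N^{1/4})$ bits.
\item[Binary-action games] A randomized protocol that finds a Nash equilibrium, pure or mixed, in $n$-player two-action potential games must exchange $\Omega(2^{n/8})$ bits.
\end{description}
\end{mtheo*}

As in~\cite{BR20}, the bounds also hold for approximate equilibria, with error $1/\poly(N)$ and $2^{-O(n)}$ respectively; see Remark~\ref{rem:approx}.

\subsection{Communication and complexity theory context}

Communication lower bounds limit how fast any uncoupled dynamics can converge~\cite{CS,HM}. For general games they are known even for approximate equilibria with constant error~\cite{BR17,GR}, but the hard instances there are not potential games.

In the computational model, finding a mixed equilibrium is complete for $\mathsf{CLS}=\mathsf{PPAD}\cap\mathsf{PLS}$~\cite{FGHS} in congestion games~\cite{BR21}, and even in network congestion and network coordination games~\cite{APY}. In these results the whole game is the input, so they do not address communication. To our knowledge, \cite{BR20} contains the only earlier proof of a communication lower bound for mixed equilibria of potential games.

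\subsection{Techniques}

We keep the outline of~\cite{BR20}. A line is hidden in the joint input of Alice and Bob, and is encoded by a potential function. Each side picks a point and reports its part of the input near that point. The utilities reward staying close to the other side, reporting truthfully, and having high potential. Closeness confines an equilibrium to a small set. Unless this set is near the end of the line it has a \emph{dominating direction}, and the side that lags behind gains by moving in that direction. All of these ideas are from~\cite{BR20}; reports appear already in~\cite{BR17,GR,BDN}. Our contribution is a simpler way to carry out each step.

\subsubsection*{Imitation and binary-action games}

The proof in~\cite{BR20} confines the supports by two different methods. For two players it uses an imitation loss of high degree. For binary actions it represents each coordinate by the average of many players and applies concentration bounds, which is the source of the $\sqrt n$ in the exponent.

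We use the familiar quadratic loss (see, e.g.,~\cite{Bab}) with two changes. First, we shift it to $(a-b-\frac12)^2$. Since $a=b$ and $a=b+1$ now cost the same, the two sides can advance in turns for free. We may therefore give the loss a huge weight without blocking progress.

Second, we write each coordinate in the reflected Gray code, with one player per bit. In~\cite{BDN,BR20} a Gray code serves to embed a grid in the hypercube. We rely on a further property: flipping any bit \emph{reflects} the encoded integer. Under a quadratic loss it pays to be reflected to the side where the opponent's mean lies, and this forces all the bits but one to be pure. Thus $m$ binary players act as one player with $2^m$ actions who mixes between two neighbors. (Repeated reflection is also the idea behind the compact description of a regular polygon in~\cite{BN}.)

\subsubsection*{The potential function}

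Since a coordinate can now take exponentially many values, two dimensions suffice, and the high-dimensional construction of~\cite{BR20} is not needed. Planar functions that hide a path go back to~\cite{HPV,Vav}; see also~\cite{HY,BM}. Ours is given by one formula, and its analysis has one short case for each of the four directions.

\subsubsection*{Communication complexity}

A point and its report belong to different players, so a move of the point may make the report false. In~\cite{BR20} this is handled by two alternating teams of reporters, one with a strong incentive to be truthful and one with a weak incentive. We keep the two levels of incentive but use a single \emph{periodic} report. Errors near the point are fined heavily, and errors slightly farther away are fined lightly. The light fine has them corrected before the point arrives.

\subsection*{Open problems}

For binary-action games $O(2^n)$ bits suffice: Alice marks the pure profiles at which all her players are best-replying, and Bob picks one that is an equilibrium. The complexity is therefore $2^{\Theta(n)}$, which settles the binary-action part of~\cite[Open Question~1]{BR20}. We have not tried to optimize any constant.

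\begin{oq}
What are the optimal exponents in Theorems~\ref{theo:2p} and~\ref{theo:np}?
\end{oq}

\subsubsection*{Roadmap}

Section~\ref{sec:pre} fixes notation and derives the hardness of End-of-Line from set disjointness. Section~\ref{sec:pot} defines the potential function. Section~\ref{sec:game} constructs the game and proves both theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Throughout, $m$ is a sufficiently large integer, $T=2^m-1$, and $G=\{0,\dots,T\}^2$ is the \emph{grid}. Distances are measured in the maximum norm, and $e_1,e_2$ are the unit vectors. We write $[k]=\{1,\dots,k\}$. By $CC(\cdot)$ we mean randomized two-party communication complexity, with public coins and error probability at most $1/3$.

\subsection{Potential games}

\begin{definition}[Potential games~\cite{MS}]
A game is an (exact) \emph{potential game} if there is a function $\Phi$ on action profiles such that, for every player $i$, the difference $u_i-\Phi$ does not depend on the action of player $i$.
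\end{definition}

\subsection{Gray code}

The \emph{reflected Gray code} is the bijection $g_m:\{0,\dots,T\}\to\{0,1\}^m$ defined recursively by
\[
g_m(x)=0\,g_{m-1}(x)\quad\text{and}\quad g_m(T-x)=1\,g_{m-1}(x)\qquad\text{for }x<T/2,
\]
where $g_0(0)$ is the empty string. We call the half-integers $\frac12,\frac32,\dots,T-\frac12$ \emph{cuts}.

\begin{fact}\label{fact:gray}\hfill
\begin{enumerate}
\item[(a)] For every cut $h$, the codes of $h-\frac12$ and $h+\frac12$ differ in exactly one position, denoted $j(h)$.
\item[(b)] Let $j$ be the first position in which the codes of $x$ and $x'$ differ. Then there is a cut $h$ between $x$ and $x'$, with $j(h)=j$, such that flipping bit $j$ turns $x$ into $2h-x$.
\end{enumerate}
\end{fact}

\begin{proof}
Flipping the first bit turns $x$ into $T-x$. This gives (a) for $h=T/2$ and (b) for $j=1$. In all other cases the two integers lie on the same side of $T/2$. There the code is a fixed bit followed by $g_{m-1}$ or by its mirror image, and we conclude by induction.
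\end{proof}

\subsection{End-of-Line Problem}

A \emph{line} is a function $\ell:\{0,\dots,T\}\to\{0,\dots,T\}$ with $\ell(0)=0$ and $\ell(t+1)-\ell(t)\in\{0,1\}$ for all $t<T$. We identify it with its graph in $G$, and call $(T,\ell(T))$ its \emph{end}. A \emph{coloring} is a map $G\to\{0,1\}^2$. The \emph{agreement set} of two colorings $X,Y$ is $\{p\in G:X(p)=Y(p)\}$.

In the problem $\eol(T)$, Alice holds a coloring $X$ and Bob holds a coloring $Y$. They are promised that the agreement set is a line $\ell$, and they must output $\ell(T)$. We derive its hardness from the following classical theorem.

\begin{theorem}[Set disjointness~\cite{KS,Raz}]\label{theo:disj}
Suppose that Alice holds $U\subseteq[k]$, Bob holds $V\subseteq[k]$, and it is promised that $|U\cap V|\le1$. The randomized communication complexity of deciding whether $U\cap V=\emptyset$ is $\Omega(k)$.
\end{theorem}

The next proposition is a variant of the bound of~\cite{HN,GP} that is used in~\cite{BR20} as a black box. Its proof is the symmetrization argument of G\"o\"os and Pitassi~\cite{GP}, which is short in this special case.

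\begin{proposition}\label{pro:eol}
$CC(\eol(T))=\Omega(\sqrt T)$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\sqrt T\rfloor$. Split the first $k(k+1)/2\le T$ steps into consecutive phases of lengths $k,k-1,\dots,1$, and let \emph{phase $i$} be the one of length $i$. For $w\in\{0,1\}^k$, let $\ell_w$ be the line that has slope $w_i$ in phase $i$ and slope $0$ after the last phase. Write $w^i$ for $w$ with bit $i$ flipped.

The gap $|\ell_{w^i}(t)-\ell_w(t)|$ is $0$ before phase $i$, grows to $i$ during that phase, and equals $i$ afterwards. Hence the sets $B_i=\ell_{w^i}\setminus\ell_w$ are pairwise disjoint. Indeed, if $i>j$, then in any column that meets $B_j$ the gap for $j$ is at most $j$, while the gap for $i$ has already reached $i$.

Given an instance $(U,V)$ of disjointness, the parties draw a uniform $w$ with public coins. Alice gives color $00$ to $\ell_w\cup\bigcup_{i\in U}B_i$ and color $01$ to the rest of $G$. Bob gives color $00$ to $\ell_w\cup\bigcup_{i\in V}B_i$ and color $10$ to the rest. At each point they then both apply the same uniformly random permutation of the four colors, drawn independently for different points. Given $w$, the result is uniformly distributed over the pairs of colorings whose agreement set is $\ell_w\cup\bigcup_{i\in U\cap V}B_i$. The parties run a protocol for $\eol(T)$ on this pair, aborting if it exceeds its communication bound. They accept if it outputs $\ell_w(T)$.

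If $U\cap V=\emptyset$, the agreement set is $\ell_w$, so they accept with probability at least $2/3$. If $U\cap V=\{i\}$, the agreement set is $\ell_w\cup\ell_{w^i}$, so the output has the same distribution under $w$ and under $w^i$. Since $\ell_w(T)\neq\ell_{w^i}(T)$, the acceptance probabilities under $w$ and $w^i$ sum to at most $1$. Thus they accept with probability at most $1/2$. A constant number of repetitions separates the two cases, and Theorem~\ref{theo:disj} applies.
\end{proof}

\section{Embedding a Line as a Planar Potential}\label{sec:pot}

Let $X,Y$ be arbitrary colorings and let $(t,y)\in G$. Let $\delta$ be the vertical distance from $(t,y)$ to the agreement set, truncated at $10$:
\[
\delta=\min\big(\{10\}\cup\{\,|y-y'|:X(t,y')=Y(t,y')\,\}\big).
\]
We define
\begin{equation}\label{eq:phi}
\phi_{X,Y}(t,y)=3\sigma t-2\delta-y,\qquad\text{where }\ \sigma=\begin{cases}+1&\text{if }\delta\le5,\\-1&\text{if }\delta\ge6.\end{cases}
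\end{equation}
The first term pushes forward near the line and backward away from it. The second term attracts nearby points to the line. The third brings down the points that lie high above it.

\subsection{Locality}

Two properties are immediate from the definition, for all colorings $X,Y$. The value $\phi_{X,Y}(p)$ depends only on the colors of points within distance $10$ of $p$, and $|\phi_{X,Y}(p)|\le4T+20$.

\subsection{Existence of a dominating direction}

From now on $(X,Y)$ is an instance of $\eol(T)$ with line $\ell$, and $\phi=\phi_{X,Y}$.

\begin{definition}[Dominating direction, after~\cite{BR20}]
A direction $e\in\{\pm e_1,\pm e_2\}$ is \emph{dominating} for $S\subseteq G$ if every $p\in S$ satisfies $p+e\in G$ and $\phi(p+e)\ge\phi(p)+1$.
\end{definition}

\begin{proposition}\label{pro:dom}
Let $S\subseteq G$ be a nonempty set of diameter at most $2$. If no point of $S$ is within distance $4$ of the end of the line, then $S$ has a dominating direction.
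\end{proposition}

\begin{proof}
Let $d(t,y)=\ell(t)-y$, so that $\delta=\min\{|d|,10\}$. A unit step changes $d$, and hence $\delta$, by at most $1$. So the values of $d$ on $S$ lie among five consecutive integers, and one of the following cases holds.

\begin{description}
\item[Case A: $d\le-1$ on $S$.] Take $-e_2$. The step stays in $G$ because $y>\ell(t)\ge0$. It does not increase $\delta$, so the first two terms of~\eqref{eq:phi} do not decrease. The third term gains $1$.

\item[Case B: $-4\le d\le4$ on $S$.] Take $e_1$. The step stays in $G$ because a point with $t=T$ and $|d|\le4$ is within distance $4$ of the end. We have $\delta\le5$ before and after the step, so the first term gains $3$. The second loses at most $2$.

\item[Case C: $1\le d\le10$ on $S$.] Take $e_2$. The step stays in $G$ because $y<\ell(t)\le T$. It decreases $\delta$ by exactly $1$. So the first term does not decrease, the second gains $2$, and the third loses $1$.

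\item[Case D: $d\ge7$ on $S$.] Take $-e_1$. The step stays in $G$ because $\ell(t)>0$ implies $t>0$. We have $\delta\ge6$ before and after the step, so the first term gains $3$. The second loses at most $2$.\qedhere
\end{description}
\end{proof}

\section{Communication Complexity Bounds}\label{sec:game}

We study the same two problems as~\cite{BR20}. In both, the input is promised to be a potential game, and the output is any Nash equilibrium, pure or mixed.

\paragraph{Two-player communication} In $\textsc{2-Nash-Potential}(N)$ the game has two players with $N$ actions each. Alice holds the utility function of one player, and Bob holds that of the other.

\paragraph{$n$-player communication} In $\textsc{Multiplayer-Nash-Potential}(n)$ the game has $n$ players with two actions each. Alice holds the utility functions of the first $\lfloor n/2\rfloor$ players, and Bob holds the rest. A lower bound for this problem also holds when each player is a separate party.

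\begin{theorem}\label{theo:2p}
$CC(\textsc{2-Nash-Potential}(N))=\Omega(N^{1/4})$.
\end{theorem}

\begin{theorem}\label{theo:np}
$CC(\textsc{Multiplayer-Nash-Potential}(n))=\Omega(2^{n/8})$.
\end{theorem}

Both theorems follow from one reduction from $\eol(T)$.

\subsection{Actions}

Alice chooses a string of $2m+2\cdot31^2=2m+1922$ bits, which specifies:
\begin{itemize}
\item a \emph{point} $a=(a_1,a_2)\in G$, with each coordinate written in Gray code;
\item a \emph{report} $r:\Z_{31}^2\to\{0,1\}^2$, which we view as a periodic coloring of $G$ by reducing coordinates modulo $31$.
\end{itemize}
Bob chooses a string of the same form, which specifies a point $b$ and a report $s$.

\subsection{Utilities}

The common part of the utilities consists of an imitation loss and the potentials of the two points, computed from the reports:
\[
C=-T^3\sum_{i=1}^2\big(a_i-b_i-\tfrac12\big)^2+\phi_{r,s}(a)+\phi_{r,s}(b).
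\]
Let $\err_\rho(a,r)$ be the number of bits in which $r(q)$ differs from $X(q)$, summed over all $q\in G$ within distance $\rho$ of $a$. Alice pays the fine
\[
F_A=T^2\err_{12}(a,r)+\tfrac1T\err_{15}(a,r).
\]
Bob's fine $F_B$ is defined in the same way from $b$, $s$, and $Y$. The utilities are
\[
u_A=C-F_A\qquad\text{and}\qquad u_B=C-F_B.
\]
Since $\err_{12}\le\err_{15}\le1922$, all terms other than the imitation loss are $O(T^2)$ in absolute value.

The game has two versions. In the \emph{two-player version}, each string is chosen by one player. In the \emph{binary-action version}, each bit is chosen by a separate player, whose utility is $u_A$ if the bit is Alice's and $u_B$ if it is Bob's. Each fine depends only on its owner's string, so both versions are potential games with $\Phi=C-F_A-F_B$. The function $C$ does not depend on the input, so Alice can construct $u_A$ and Bob can construct $u_B$ without communication.

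\subsection{Equilibrium analysis}

In either version, a mixed profile gives distributions $\alpha$ and $\beta$ from which the two strings are drawn independently. We need only one kind of deviation.

\begin{definition}[Stability]
A \emph{profitable flip} for Alice is a position $j$ and a value $v\in\{0,1\}$ such that
\begin{itemize}
\item some string in $\supp(\alpha)$ has value $v$ in position $j$, and
\item for every such string, flipping bit $j$ raises the expectation of $u_A$ against $\beta$ by at least $1/T$.
\end{itemize}
Profitable flips for Bob are defined in the same way. The pair $(\alpha,\beta)$ is \emph{stable} if neither side has a profitable flip.
\end{definition}

Every Nash equilibrium of either version is stable. In the two-player version, every string in the support is a best reply. In the binary-action version, a profitable flip would mean that player $j$ plays $v$ with positive probability although, averaging over the other bits, $1-v$ is better by at least $1/T$.

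Fix a stable pair $(\alpha,\beta)$, and let $S\subseteq G$ be the set of points that occur as $a$ or as $b$ with positive probability. We show that $S$ is small, that the reports are truthful around it, and that it lies near the end of the line.

\begin{lemma}\label{lem:small}
Each of $a_1,a_2,b_1,b_2$ is supported on at most two consecutive integers, and $S$ has diameter at most $2$.
\end{lemma}

\begin{proof}
Fix $i\in\{1,2\}$ and let $c=\Ex[b_i]+\frac12$. If Alice plays $a_i=x$, her expected imitation loss in coordinate $i$ is $T^3\big((x-c)^2+\Var(b_i)\big)$. Let $h$ be a cut nearest to $c$. We claim that $a_i\in\{h\pm\frac12\}$ with probability $1$.

The codes of $h\pm\frac12$ have a common value in every position other than $j(h)$. Call a bit of $a_i$ in such a position \emph{wrong} if it differs from this value. If the claim fails, let $j$ be the first position that is wrong with positive probability. Consider any string in $\supp(\alpha)$ in which bit $j$ is wrong, and let $x$ be its value of $a_i$. Let $x'$ be the one of $h\pm\frac12$ whose code agrees with that of $x$ in position $j(h)$. Then $j$ is the first position in which the codes of $x$ and $x'$ differ.

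By Fact~\ref{fact:gray}, flipping bit $j$ turns $x$ into $2h'-x$, where $h'$ is a cut between $x$ and $x'$ with $j(h')=j$. In particular $h'\ne h$. Suppose that $x<h'<x'$; the opposite order is symmetric. Then $h\ge x'-\frac12\ge h'$, so $h\ge h'+1$. As $c$ is at least as close to $h$ as to $h'$, we get $c\ge h'+\frac12$. Therefore
\[
(x-c)^2-(2h'-x-c)^2=4(h'-x)(c-h')\ge1.
\]
The flip saves at least $T^3$ in imitation loss and costs $O(T^2)$ in the other terms. So it is a profitable flip, and this contradiction proves the claim.

The same argument, with $\Ex[a_i]-\frac12$ in place of $c$, shows that $b_i\in\{z,z+1\}$ with probability $1$, for some integer $0\le z<T$. Then $c\in[z+\frac12,z+\frac32]$, so $h\in\{z+\frac12,z+\frac32\}$. Hence both $a_i$ and $b_i$ lie in $\{z,z+1,z+2\}$.
\end{proof}

\begin{lemma}\label{lem:truth}
If $q\in G$ is within distance $13$ of some point of $S$, then $r(q)=X(q)$ and $s(q)=Y(q)$ with probability $1$.
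\end{lemma}

\begin{proof}
By Lemma~\ref{lem:small}, $q$ is within distance $15$ of every point of $S$. Any other point congruent to $q$ modulo $31$ is therefore at distance at least $16$ from every point of $S$, and its reported color does not enter the utilities.

Fix one of the two bits of $r(q)$. Consider any outcome of positive probability in which this bit disagrees with $X(q)$, and flip it. Then $\err_{15}$ drops by $1$, which gains $1/T$. If $q$ is within distance $12$ of $a$, then $\err_{12}$ also drops by $1$. This gains $T^2$, which outweighs the $O(T)$ change in the two potential terms. Otherwise $q$ is at distance at least $13$ from $a$ and at least $11$ from $b$, so by locality nothing else changes. Thus, if such an outcome existed, Alice would have a profitable flip. The argument for Bob is identical.
\end{proof}

\begin{lemma}\label{lem:end}
Some point of $S$ is within distance $4$ of the end of the line.
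\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:small} and Proposition~\ref{pro:dom}, $S$ has a dominating direction $e=\pm e_i$. Let $\mu$ be the smallest $i$-th coordinate of a point of $S$ if $e=e_i$, and the largest if $e=-e_i$. Let the \emph{mover} be a side whose $i$-th coordinate equals $\mu$ with positive probability. If both sides qualify, choose Alice when $e=e_i$ and Bob when $e=-e_i$.

Let $\mu'=\mu\pm1$ be the next integer in direction $e$; it lies in $\{0,\dots,T\}$ because $e$ is dominating. By Lemma~\ref{lem:small}, the mover's $i$-th coordinate is always $\mu$ or $\mu'$. The codes of $\mu$ and $\mu'$ differ in a single bit. So the value of this bit singles out the strings in the support whose coordinate is $\mu$, and flipping it in such a string takes the mover's point $p$ to $p+e$. We show that this flip is profitable, by comparing the utilities in each outcome of positive probability.

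\emph{Imitation.} If Alice moves in direction $e_i$, or Bob in direction $-e_i$, then $a_i-b_i\le0$ by the choice of $\mu$, and the move raises $a_i-b_i$ by $1$. In the other two cases the opponent's coordinate is never $\mu$, so $a_i-b_i\ge1$, and the move lowers $a_i-b_i$ by $1$. In no case does $|a_i-b_i-\frac12|$ increase.

\emph{Potential.} By Lemma~\ref{lem:truth} and locality, $\phi_{r,s}$ agrees with $\phi$ at $p$ and at $p+e$. So the potential of the mover's point rises by at least $1$. The potential of the other point is unchanged.

\emph{Fine.} Every point within distance $12$ of $p+e$ is within distance $13$ of $p\in S$. By Lemma~\ref{lem:truth}, $\err_{12}$ is $0$ after the move, so the fine rises by at most $1922/T$.

The mover gains at least $1-1922/T\ge1/T$, which contradicts stability.
\end{proof}

\subsection{Two-player and $n$-player hardness}

\begin{proof}[Proof of Theorems~\ref{theo:2p} and~\ref{theo:np}]
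Given an instance of $\eol(T)$, the parties construct the relevant version of the game and run a protocol that finds a Nash equilibrium. Alice takes any point $a$ that her side plays with positive probability. By Lemmas~\ref{lem:small} and~\ref{lem:end}, $|a_2-\ell(T)|\le6$. She sends $a_2$ and her colors of the at most $13$ points $(T,y)$ with $|y-a_2|\le6$. Exactly one of these colors matches Bob's, and he announces $\ell(T)$. This takes $O(\log T)$ additional bits. By Proposition~\ref{pro:eol}, the protocol must use $\Omega(\sqrt T)=\Omega(2^{m/2})$ bits.

The two-player version has $N=2^{2m+1922}$ actions per player, which gives $\Omega(N^{1/4})$. The binary-action version has $n=4m+3844$ players, which gives $\Omega(2^{n/8})$. For other values of $N$ or $n$, take the largest $m$ that fits. Then add copies of existing actions, or dummy players who have zero utility and affect no one. The result is still a potential game, and each of its equilibria yields an equilibrium of the original game.
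\end{proof}

\begin{remark}[Approximate Nash equilibrium]\label{rem:approx}
The analysis used only stability, which holds as soon as every action that is played is less than $1/T$ worse than a best reply. Our utilities are $O(T^5)$ in absolute value, so after rescaling them to $[0,1]$ this tolerance is $\Omega(T^{-6})$.

A standard step (cf.~\cite{DGP}) now handles $\epsilon$-Nash equilibria. In such a profile each player puts mass at most $\sqrt\epsilon$ on actions that are more than $\sqrt\epsilon$ worse than a best reply. Given the profile, each party moves this mass to a best reply for each of its own players, without communication. With $n$ players (where $n=2$ in the two-player version), the expected utility of any action changes by at most $n\sqrt\epsilon$. Every action that is still played is then within $(2n+1)\sqrt\epsilon$ of a best reply. Since $n=O(\log T)$, the new profile is stable for $\epsilon=T^{-13}$. Hence Theorem~\ref{theo:2p} holds for some $\epsilon=1/\poly(N)$, and Theorem~\ref{theo:np} holds for some $\epsilon=2^{-O(n)}$.
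\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{APY} I.~Anagnostides, I.~Panageas, and J.~Yan. The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225, 2026.

\bibitem{Bab} Y.~Babichenko. Query complexity of approximate Nash equilibria. \emph{Journal of the ACM}, 63(4), 2016.

\bibitem{BDN} Y.~Babichenko, S.~Dobzinski, and N.~Nisan. The communication complexity of local search. In \emph{STOC}, 2019.

\bibitem{BR17} Y.~Babichenko and A.~Rubinstein. Communication complexity of approximate Nash equilibria. In \emph{STOC}, 2017.

\bibitem{BR20} Y.~Babichenko and A.~Rubinstein. Communication complexity of Nash equilibrium in potential games. In \emph{FOCS}, 2020. Full version: arXiv:2011.06660.

\bibitem{BR21} Y.~Babichenko and A.~Rubinstein. Settling the complexity of Nash equilibrium in congestion games. In \emph{STOC}, 2021.

\bibitem{BN} A.~Ben-Tal and A.~Nemirovski. On polyhedral approximations of the second-order cone. \emph{Mathematics of Operations Research}, 26(2), 2001.

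\bibitem{BM} S.~Bubeck and D.~Mikulincer. How to trap a gradient flow. In \emph{COLT}, 2020.

\bibitem{CS} V.~Conitzer and T.~Sandholm. Communication complexity as a lower bound for learning in games. In \emph{ICML}, 2004.

\bibitem{DGP} C.~Daskalakis, P.~W. Goldberg, and C.~H. Papadimitriou. The complexity of computing a Nash equilibrium. \emph{SIAM Journal on Computing}, 39(1), 2009.

\bibitem{FGHS} J.~Fearnley, P.~W. Goldberg, A.~Hollender, and R.~Savani. The complexity of gradient descent: $\mathsf{CLS}=\mathsf{PPAD}\cap\mathsf{PLS}$. In \emph{STOC}, 2021.

\bibitem{GP} M.~G\"o\"os and T.~Pitassi. Communication lower bounds via critical block sensitivity. \emph{SIAM Journal on Computing}, 47(5), 2018.

\bibitem{GR} M.~G\"o\"os and A.~Rubinstein. Near-optimal communication lower bounds for approximate Nash equilibria. In \emph{FOCS}, 2018.

\bibitem{HM} S.~Hart and Y.~Mansour. How long to equilibrium? The communication complexity of uncoupled equilibrium procedures. \emph{Games and Economic Behavior}, 69(1), 2010.

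\bibitem{HPV} M.~D. Hirsch, C.~H. Papadimitriou, and S.~A. Vavasis. Exponential lower bounds for finding Brouwer fix points. \emph{Journal of Complexity}, 5(4), 1989.

\bibitem{HY} P.~Hub\'a\v{c}ek and E.~Yogev. Hardness of continuous local search: Query complexity and cryptographic lower bounds. In \emph{SODA}, 2017.

\bibitem{HN} T.~Huynh and J.~Nordstr\"om. On the virtue of succinct proofs: Amplifying communication complexity hardness to time-space trade-offs in proof complexity. In \emph{STOC}, 2012.

\bibitem{KS} B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM Journal on Discrete Mathematics}, 5(4), 1992.

\bibitem{MS} D.~Monderer and L.~S. Shapley. Potential games. \emph{Games and Economic Behavior}, 14(1), 1996.

\bibitem{Raz} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoretical Computer Science}, 106(2), 1992.

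\bibitem{Vav} S.~A. Vavasis. Black-box complexity of local minimization. \emph{SIAM Journal on Optimization}, 3(1), 1993.

\end{thebibliography}

\end{document}
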